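\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fin}{\quad\rule{1.5mm}{2.5mm}\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title{Complementary wedge products,\\ Koszul cohomology, and\\ a short proof of the decomposition of\\ quadratic Poisson cohomology}
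\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammar, Kass, Masmoudi, and Poncin proved that the formal Poisson cohomology of a quadratic tensor built from $n$ commuting, generically independent, linear vector fields of $\R^n$ decomposes into a Koszul part and a relative part. We give a short proof of their theorem, in every dimension and under the same hypotheses. The coefficients of a cochain in the commuting frame are read off by one wedge product. This formula embeds the Poisson cochains into the Koszul complex, and its Lie derivative identifies the differential. No identity between minors and no differentiation of a determinant is needed. As complements, we locate the Koszul cohomology by means of Fitting's lemma and derive a canonical form of the decomposition.
\end{abstract}

\section{Introduction}

The multivector fields of a manifold carry two operations, the wedge product and the Schouten-Nijenhuis bracket $[.,.]$, which are tied together by a Leibniz rule. A Poisson tensor $\Lambda$ turns them into a complex with differential $\p_\Lambda=[\Lambda,.]$. Its cohomology is the Lichnerowicz-Poisson (LP) cohomology, see \cite{Lic}, \cite{Vai}. In the formal version of the theory on $\R^n$, the coefficients of the cochains are formal power series.

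For singular tensors, this cohomology is known in particular families. Among them are the plane quadratic structures, \cite{Nak}, the diagonal structures, \cite{Mon}, \cite{Hong}, \cite{LM}, and the structures of $\R^3$ defined by an isolated singularity, \cite{Pic}. For $r$-matrix induced tensors of $\R^3$, Masmoudi and Poncin \cite{MP} proposed to compare the LP-complex with a larger and simpler one. Twisted tensors are treated in \cite{AP}, and the extension of the method to $\R^n$ is due to Ammar, Kass, Masmoudi, and Poncin \cite{AKMP}.

The tensors in question are
\begin{equation}\label{Lambda}
\Lambda=\sum_{i<j}\alpha^{ij}\,Y_i\w Y_j,\qquad \alpha^{ij}\in\R,
\end{equation}
where $Y_1,\ldots,Y_n$ are commuting linear vector fields of $\R^n$ whose determinant $D$ is not the zero polynomial. They are strongly $r$-matrix induced ({\small SRMI}) in the terminology of \cite{AKMP}. The main theorem of that paper is its Theorem 6, together with Theorems 3--5, which identify the terms (we use the numbering of the arXiv version). It says that the space $\cR$ of formal multivector fields is a subcomplex of a Koszul complex $\cP$, and that the cohomology of $\cR$ is the sum of a quotient of the cohomology of $\cP$ and a quotient of the cohomology of $\cP/\cR$.

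The only proof in arbitrary dimension that we know of is the original one. It inverts the frame $(Y_i)$, which gives a $p$-cochain the denominator $D^p$. The factor $D^{p-1}$ is then cancelled by Jacobi's identity on the minors of the adjugate matrix, proved by induction in \cite[Lemma 1]{AKMP}. A second computation, a sum over permutations, gives the derivatives of $D$, see \cite[Proposition 1]{AKMP}. Quoting Jacobi's identity would shorten this proof, but would not remove either step.

Both steps disappear if one multiplies by the frame instead of inverting it. In Section 2, we wedge a $p$-vector with $n-p$ of the fields $Y_i$. This isolates one of its coefficients, already multiplied by $D$, and the operation visibly preserves regularity and commutes with the Lie derivatives along the $Y_i$, see Lemma \ref{key}.

In Section 3, we deduce the injection, Theorem \ref{inj}, the Koszul form of the differential, Theorem \ref{kos}, and the decomposition, Theorem \ref{main}. These three statements contain Theorems 3--6 of \cite{AKMP}. Besides Lemma \ref{key}, their proofs use only the elementary rules of multivector calculus recalled below and the long exact cohomology sequence.

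Sections 4 and 5 are complements, on which the proof does not depend. The first recovers the description of the locus of the Koszul cohomology given in \cite{AKMP}. The second draws from it a decomposition that involves no choice. The case-by-case results of \cite{AKMP} in $\R^3$ are not revisited.

Let us be precise about what is borrowed. The space $\cP$, the use of the frame $(Y_i)$, and the final exact sequence argument come from \cite{MP} and \cite{AKMP}. Reading off coefficients through the pairing $\w^p\times\w^{n-p}\to\w^n$ is Cramer's rule in exterior form, and is also a classical route to Jacobi's identity, see \cite[Chapter III]{Bou}. The divergence correction carried by top multivectors is familiar from Poisson duality, \cite{ELW}, \cite{Xu}. The inclusion $\cR\subset\cP$ is a multivector analogue of the inclusion of regular forms into logarithmic forms, \cite{Sai}. Our contribution is the observation that this pairing, applied directly to the cochains, yields the injection and the differential at once.

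\section{Commuting frames and strongly $r$-matrix induced tensors}

\subsection{Numerators of a multivector field}

Set $\cA=\R[[x_1,\ldots,x_n]]$, $n\ge1$, and let $E_r$ be the space of homogeneous polynomials of degree $r$ (zero if $r<0$). For an increasing $p$-tuple $\bk=(k_1,\ldots,k_p)$ in $\{1,\ldots,n\}$, we write $Y_\bk=Y_{k_1}\w\ldots\w Y_{k_p}$, and similarly $\p_\bk$. The complementary increasing tuple is denoted by $\bK$, and the sign of the permutation $(\bk,\bK)$ by $\varepsilon_\bk$. If $Y_i=\sum_s\ell_{is}\p_s$ and $\omega=\p_1\w\ldots\w\p_n$, then
$$Y_1\w\ldots\w Y_n=D\,\omega,\qquad D=\det\ell\in E_n\setminus\{0\}.$$

All computations take place in the algebra $\cM=\oplus_p\cM^p$ of multivector fields with coefficients in $\cA[D^{-1}]$. As $\cA$ is an integral domain, $\cM$ contains the formal multivector fields. The Lie derivative $L_X$ along a vector field $X$ is a derivation of the wedge product, and we have the standard rules
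\begin{align}
L_X(f\omega)&=\big(Xf-(\dv X)f\big)\,\omega,\label{top}\\
[X\w Y,C]&=X\w L_YC-Y\w L_XC.\label{sn}
\end{align}
The first follows from $L_X\p_s=-\sum_t(\p_sX^t)\p_t$. The second is the Leibniz rule of the bracket, with the sign convention of \cite{AKMP}.

The matrix $\ell$ is invertible over $\cA[D^{-1}]$, so the $Y_\bk$ form a basis of $\cM$ over this ring. Hence every $C\in\cM^p$ can be written in exactly one way as
\begin{equation}\label{num}
C=D^{-1}\sum_\bk P^\bk\,Y_\bk,\qquad P^\bk\in\cA[D^{-1}].
\end{equation}
We call the $P^\bk$ the {\it numerators} of $C$.

\begin{lem}\label{key}
(i) The numerators of $C\in\cM^p$ are given by
\begin{equation}\label{cramer}
C\w Y_\bK=\varepsilon_\bk\,P^\bk\,\omega.
\end{equation}
(ii) If $X$ is a real linear combination of the $Y_i$, the numerators of $L_XC$ are $(X-\dv X)P^\bk$.
\end{lem}

{\it Proof}. (i) Every increasing $p$-tuple other than $\bk$ meets $\bK$. So only one term of (\ref{num}) survives multiplication by $Y_\bK$, and $Y_\bk\w Y_\bK=\varepsilon_\bk D\,\omega$.

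(ii) The $Y_i$ commute, so $L_XY_\bK=0$. By (\ref{cramer}) and (\ref{top}),
$$(L_XC)\w Y_\bK=L_X(C\w Y_\bK)=\varepsilon_\bk\big((X-\dv X)P^\bk\big)\,\omega.$$
Now apply (i) to $L_XC$.\fin

\subsection{Relation with $r$-matrices}

The next result, \cite[Theorem 1]{AKMP}, explains where the tensors (\ref{Lambda}) come from. It is not used afterwards. The argument is that of \cite{AKMP}, with the minors left out.

\begin{prop}
A quadratic Poisson tensor $\Lambda$ such that $L_{Y_k}\Lambda=0$ for all $k$ has the form (\ref{Lambda}). It is therefore induced by a classical $r$-matrix in the exterior square of its stabilizer in $\mathrm{gl}(n,\R)$.
\end{prop}

{\it Proof}. By (\ref{cramer}), $\Lambda=\sum_{i<j}\alpha^{ij}Y_i\w Y_j$ with rational functions $\alpha^{ij}$. Invariance means that $Y_k\alpha^{ij}=0$ for all $k$. Since $\ell$ is invertible, all partial derivatives of the rational function $\alpha^{ij}$ vanish, so it is constant. The matrices $a_i$ of the $Y_i$ belong to the stabilizer and commute. Hence $\sum_{i<j}\alpha^{ij}a_i\w a_j$ solves the classical Yang-Baxter equation.\fin

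\section{Poisson cohomology in dimension $n$}

\subsection{Real and potential cochains}

\begin{defi}
The space $\cR\subset\cM$ of {\sl real} cochains consists of the multivector fields whose coefficients in the basis $(\p_\bk)$ lie in $\cA$. The space $\cP\subset\cM$ of {\sl potential} cochains consists of those whose numerators lie in $\cA$. We denote by $\cP^{pr}$ the space of $p$-vectors with numerators in $E_r$, and set $\cR^{pr}=\cR\cap\cP^{pr}$.
\end{defi}

\begin{theo}\label{inj}
(i) The space $\cR$ is a proper subspace of $\cP$, and $\cR^{pr}=E_{r-n+p}\otimes\w^p\la\p_1,\ldots,\p_n\ra$.

\noindent(ii) Let $\ell^{\bk\bi}$ be the minor of $\ell$ with rows $\bk$ and columns $\bi$ (equal to $1$ if $p=0$). A cochain in $\cP^{pr}$ is real if and only if $D$ divides $\sum_\bk\ell^{\bk\bi}P^\bk$ for every increasing $p$-tuple $\bi$.
\end{theo}

{\it Proof}. (i) If $C$ is real, so is $C\w Y_\bK$, and (\ref{cramer}) gives $P^\bk\in\cA$. Since $Y_\bK$ has coefficients in $E_{n-p}$, the numerators of the degree $d$ part of $C$ are the degree $d+n-p$ parts of the $P^\bk$. This describes $\cR^{pr}$. The function $D^{-1}$ is potential, and it is not real because $D(0)=0$.

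(ii) As $Y_\bk=\sum_\bi\ell^{\bk\bi}\p_\bi$, the coefficient of $\p_\bi$ in (\ref{num}) is $D^{-1}\sum_\bk\ell^{\bk\bi}P^\bk$. For homogeneous polynomials, divisibility in $\cA$ and in $\R[x_1,\ldots,x_n]$ are the same.\fin

\subsection{The Koszul differential}

\begin{defi}
Let $\vec T=(T_1,\ldots,T_n)$ be commuting endomorphisms of a vector space $V$, and let $e_i$ be left multiplication by $\eta_i$ in the Grassmann algebra $\w=\w\la\eta_1,\ldots,\eta_n\ra$. The Koszul complex $K^*(\vec T,V)$ is the space $V\otimes\w$ with the differential ${\cal K}=\sum_iT_i\otimes e_i$. Its cohomology is written $KH^*(\vec T,V)$.
\end{defi}

From now on $\Lambda$ is given by (\ref{Lambda}). We extend $\alpha$ to a skew-symmetric matrix and set
$$X_i=\sum_j\alpha^{ij}Y_j,\qquad\delta_i=\dv X_i\in\R,\qquad\vec X_\delta=(X_1-\delta_1,\ldots,X_n-\delta_n).$$
The $X_i$ are commuting linear vector fields, so the operators $X_i-\delta_i$ commute and preserve each $E_r$.

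\begin{theo}\label{kos}
The coboundary of the cochain (\ref{num}) is
\begin{equation}\label{cob}
\p_\Lambda C=\sum_{i,\bk}X_i(D^{-1}P^\bk)\,Y_i\w Y_\bk=D^{-1}\sum_{i,\bk}\big((X_i-\delta_i)P^\bk\big)\,Y_i\w Y_\bk.
\end{equation}
Thus $\cP^{*r}=\oplus_p\cP^{pr}$ is a complex, $\cR^{*r}$ is a subcomplex, and $C\mapsto\sum_\bk P^\bk\otimes\eta_\bk$ is an isomorphism of complexes from $\cP^{*r}$ onto $K^*(\vec X_\delta,E_r)$. In particular, the cohomology of $\cP^{*r}$ is
$$LH^{*r}(\cP,\Lambda)\simeq KH^*(\vec X_\delta,E_r).$$
\end{theo}

{\it Proof}. By (\ref{sn}),
\begin{equation}\label{op}
\p_\Lambda C=\sum_{i<j}\alpha^{ij}\big(Y_i\w L_{Y_j}C-Y_j\w L_{Y_i}C\big)=\sum_iY_i\w L_{X_i}C.
\end{equation}
The first expression in (\ref{cob}) follows from $L_{X_i}Y_\bk=0$, and the second from Lemma \ref{key}(ii). The second is the Koszul differential, with $\eta_i$ in place of $Y_i$. Finally, (\ref{op}) shows that $\p_\Lambda$ preserves $\cR$.\fin

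\noindent{\bf Remark}. By Theorems \ref{inj} and \ref{kos}, the complexes $\cR$ and $\cP$ are the direct products over $r$ of the finite-dimensional complexes $\cR^{*r}$ and $\cP^{*r}$. The formal LP-cohomology is thus the product of the cohomology spaces $LH^{pr}(\cR,\Lambda)$ of the $\cR^{*r}$. With polynomial coefficients, one gets their direct sum.

\subsection{The decomposition theorem}

Denote by $LH^{pr}(\cP,\cR,\Lambda)$ the $p$-th cohomology space of $\cP^{*r}/\cR^{*r}$. The inclusion $i$ of $\cR$ into $\cP$ and the projection $\pi$ onto the quotient induce maps $i_\sharp$ and $\pi_\sharp$ in cohomology. The connecting homomorphism is
$$\phi_\sharp:LH^{pr}(\cP,\cR,\Lambda)\to LH^{p+1,r}(\cR,\Lambda),\qquad[\pi C]\mapsto[\p_\Lambda C],$$
and we write $\ker^{pr}\phi_\sharp$ for its kernel.

\begin{theo}[\cite{AKMP}]\label{main}
For every tensor (\ref{Lambda}) and all $p,r\in\N$,
$$LH^{pr}(\cR,\Lambda)\simeq LH^{pr}(\cP,\Lambda)/\ker^{pr}\phi_\sharp\;\oplus\;LH^{p-1,r}(\cP,\cR,\Lambda)/\ker^{p-1,r}\phi_\sharp,$$
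where $LH^{pr}(\cP,\Lambda)\simeq KH^p(\vec X_\delta,E_r)$. In the first summand, $\ker^{pr}\phi_\sharp=\im\pi_\sharp$ is regarded as a subspace of $LH^{pr}(\cP,\Lambda)$ through any linear section of $\pi_\sharp$ over its image.
\end{theo}

{\it Proof}. By Theorems \ref{inj} and \ref{kos}, $0\to\cR^{*r}\to\cP^{*r}\to\cP^{*r}/\cR^{*r}\to0$ is an exact sequence of complexes. Its long exact sequence \cite[Theorem 1.3.1]{Wei} reads
\begin{multline*}
\ldots\to LH^{p-1,r}(\cP,\cR,\Lambda)\xrightarrow{\phi_\sharp}LH^{pr}(\cR,\Lambda)\xrightarrow{i_\sharp}LH^{pr}(\cP,\Lambda)\\
\xrightarrow{\pi_\sharp}LH^{pr}(\cP,\cR,\Lambda)\xrightarrow{\phi_\sharp}\ldots
\end{multline*}
As a vector space, $LH^{pr}(\cR,\Lambda)\simeq\im i_\sharp\oplus\ker i_\sharp$. The kernel of $i_\sharp$ is the image of $\phi_\sharp$, which is isomorphic to the second summand. A section of $\pi_\sharp$ maps $\im\pi_\sharp=\ker^{pr}\phi_\sharp$ onto a complement of $\ker\pi_\sharp=\im i_\sharp$, so $\im i_\sharp$ is isomorphic to the first summand.\fin

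\noindent{\bf Remarks}.
\begin{itemize}
\item The section in the statement is left implicit in \cite{AKMP}. Without it, the first summand is canonically $\ker\pi_\sharp$.

\item In \cite{MP} and \cite{AKMP}, one also works with a bigraded complement $\cS$ of $\cR$ in $\cP$, with projections $p_\cR$ and $p_\cS$. The isomorphism $\cP/\cR\simeq\cS$ given by $p_\cS$ carries the quotient differential to $p_\cS\p_\Lambda$. If $s\in\cS$ is a cocycle for the latter, then $\p_\Lambda s=p_\cR\p_\Lambda s$. Hence our $\phi_\sharp$ is the map induced by their $\phi=p_\cR\p_\Lambda$.

\item The two computations of the original proof were not used, and what they were needed for follows from Lemma \ref{key}. For $C=\p_\bi$, part (i) says that the numerators are, up to sign, the complementary minors of $\ell$. For $C=1$, whose numerator is $D$, part (ii) says that $Y_iD=(\dv Y_i)D$.

\item Linearity of the $Y_i$ served only for the grading and for the strictness of $\cR\subset\cP$. Let the $Y_i$ be any commuting formal vector fields with $D\neq0$, so that $\delta_i\in\cA$. The operators $X_i-\delta_i$ still commute, since by (\ref{top}) they represent the $L_{X_i}$ on $\cA\,\omega$. The proofs above then give $\cR\subset\cP$, as well as Theorems \ref{kos} and \ref{main}, with $r$ omitted and $\cA$ in place of $E_r$.
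\end{itemize}

\section{Koszul cohomology in finite dimension}

In \cite[Section 4]{AKMP}, the Koszul cohomology is located by means of complexification and the joint spectrum. The following standard argument works over any field.

Let $\vec T$ be commuting endomorphisms of a finite-dimensional space $V$, and let $N\ge\dim V$. The spaces
$$V_\nil=\bigcap_i\ker T_i^N,\qquad V_\reg=\sum_i\im T_i^N$$
do not depend on $N$ and are stable under the $T_i$. Recall Fitting's lemma: for one endomorphism $T$, the space $V$ is the direct sum of $\ker T^N$ and $\im T^N$, and $T$ is invertible on the latter.

\begin{prop}\label{fit}
We have $V=V_\nil\oplus V_\reg$, and $K^*(\vec T,V_\reg)$ is acyclic. Consequently, $KH^*(\vec T,V)\simeq KH^*(\vec T,V_\nil)$.
\end{prop}

{\it Proof}. Apply Fitting's lemma to $T_1$ on $V$, then to $T_2$ on $\ker T_1^N$, and so on. We obtain $V=V_\nil\oplus F_1\oplus\ldots\oplus F_n$, where each summand is stable under all the $T_i$ and $T_j$ is invertible on $F_j$. The $T_i^N$ vanish on $V_\nil$ and $F_j=T_j^NF_j$, so that $V_\reg=\oplus_jF_j$. Let $\iota_j$ be the contraction of $\w$ dual to $\eta_j$. Then $e_i\iota_j+\iota_je_i$ is the identity if $i=j$ and zero otherwise. Hence $h=T_j^{-1}\otimes\iota_j$ satisfies ${\cal K}h+h{\cal K}=\id$ on $F_j\otimes\w$.\fin

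\noindent{\bf Remark}. Corollary 3 of \cite{AKMP} places the Koszul cohomology in $W_s\otimes\w$. Here $W_0=0$, the space $W_a/W_{a-1}$ is the joint kernel of the $T_i$ on $V/W_{a-1}$, and $s$ is the index at which this chain becomes stationary. By induction, $W_a$ consists of the vectors killed by all products of $a$ operators $T_i$. Hence $W_s=V_\nil$, and Proposition \ref{fit} contains that corollary.

\section{Cohomological consequences}

The operators $L_{X_i}$ commute with each other and, by (\ref{op}), with $\p_\Lambda$. They preserve the finite-dimensional spaces $\cP^{pr}$ and $\cR^{pr}$. Therefore they split the pair of complexes $\cR^{*r}\subset\cP^{*r}$ into the direct sum of the pairs $\cR^{*r}_\nil\subset\cP^{*r}_\nil$ and $\cR^{*r}_\reg\subset\cP^{*r}_\reg$.

\begin{cor}\label{can}
There is a canonical isomorphism
$$LH^{pr}(\cR,\Lambda)\simeq H^p(\cR^{*r}_\nil)\oplus H^{p-1}(\cP^{*r}_\reg/\cR^{*r}_\reg).$$
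If the matrices of the $X_i$ are diagonalizable over $\C$, the first summand is the space of all $C\in\cR^{pr}$ such that $L_{X_i}C=0$ for every $i$.
\end{cor}

{\it Proof}. By Lemma \ref{key}(ii), the isomorphism of Theorem \ref{kos} identifies $\cP^{*r}_\reg$ with $K^*(\vec X_\delta,(E_r)_\reg)$, which is acyclic by Proposition \ref{fit}. So the connecting map from $H^{p-1}(\cP^{*r}_\reg/\cR^{*r}_\reg)$ to $H^p(\cR^{*r}_\reg)$ is bijective. In the diagonalizable case, $X_i-\delta_i$ is diagonalizable on $E_r\otimes\C$, so it vanishes on $(E_r)_\nil$, where it is nilpotent. Thus the $L_{X_i}$ vanish on $\cR^{*r}_\nil$, and so does $\p_\Lambda$, by (\ref{op}).\fin

\noindent{\bf Example}. Take $n=2$, $Y_1=x\p_1$, $Y_2=y\p_2$, and $\Lambda=Y_1\w Y_2$, so that $D=xy$. The operators $X_1-\delta_1$ and $X_2-\delta_2$ multiply the numerator $x^ay^b$ by $b-1$ and $1-a$ respectively. The first summand of Corollary \ref{can} comes from $a=b=1$ and is spanned by $1$, $Y_1$, $Y_2$, and $Y_1\w Y_2$.

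The part of $\cP/\cR$ with numerators $x^ay^b$ is zero if $a,b\ge1$. If exactly one of $a,b$ vanishes, it has dimension two and a nonzero differential, so it is acyclic. For $a=b=0$, it has the basis $D^{-1},D^{-1}Y_1,D^{-1}Y_2$, and $\p_\Lambda D^{-1}=D^{-1}(Y_2-Y_1)$. Its cohomology is spanned by the class of $D^{-1}Y_1$, whose coboundary is $-\p_1\w\p_2$. The formal LP-cohomology therefore has dimensions $1,2,2$, in agreement with \cite{Nak} and \cite{Mon}.

\end{document}
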